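\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sinc}{sinc}

\title{How Rarely Aliasing Escapes Detection\\ in Persistent Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vixie, Sigeti and Wolinsky proposed to detect aliasing by comparing the histogram of a sampled signal with the histograms of its sinc reconstruction between the samples. They argued heuristically that this works for generic signals. We prove that it does, and we limit the exceptions. Among all increasing distortions of an ergodic signal, those that escape the test are polynomials of bounded degree in a single one. Unless some distortion of the samples is confined to half the Nyquist band, at most \emph{one} escapes, up to gain and offset. A generic smooth observable of an ergodic flow is caught at all nonresonant sampling intervals at once. For the first coordinate of the Lorenz system, the reconstruction is unbounded at every sampling rate outside a discrete set. We also settle the same authors' conjecture on sampling stationarity. It is false as stated, but it holds for uniformly continuous persistent signals with only countably many exceptional intervals.
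\end{abstract}

\tableofcontents

\section{Introduction}

Samples alone cannot reveal aliasing, since sinc interpolation supplies a bandlimited signal that passes through them. The situation changes when the source is known to be stationary, because the interpolating signal need not be. Hinich and Wolinsky~\cite{HW} gave a bispectral test that rests on this fact, and its logic was clarified in~\cite{HM,VWS}. That test gives a sufficient condition for aliasing and is silent when the bispectrum vanishes. A later test of Eckley and Nason~\cite{EN} works within a locally stationary wavelet model.

Vixie, Sigeti and Wolinsky~\cite{VSW} proposed a test that needs no model and only one waveform. They say that a signal has \emph{sampling stationarity} if the histogram of its samples does not depend on the position of the sampling comb. Their test reports aliasing when the reconstruction lacks this property. They proved that a periodic signal has the property for almost every sampling interval, and conjectured the same for every signal. Their central claim, that undersampling and reconstruction generically destroy it, was supported by heuristics and by numerical examples, including the Lorenz system. We know of no later proof.

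How many signals escape the test? Some do, Gaussian processes among them. To count the exceptions, we pass a fixed signal $x$ through a sensor with an arbitrary increasing response $g$. We show that the responses for which $g(x)$ escapes span a finite-dimensional space, with a sharp bound on the dimension, and that ordinarily there is at most one of them. This needs only ergodicity and finite variance. For analytic responses to a bounded signal, the dimension bound does not even need ergodicity. We then prove the generic claim of~\cite{VSW} for observables of ergodic signals, in the senses of both category and measure. Finally, we prove detection for the Lorenz signal itself, with no perturbation.

The closest earlier results concern distorted bandlimited signals. Beurling used monotonicity and orthogonality to show that such a signal is determined by the in-band part of a known increasing distortion (see Landau and Miranker~\cite{LM}). Our first step is a relative of his argument. Wise, Traganitis and Thomas~\cite{WTT} showed that a function of a bandlimited \emph{Gaussian} process is bandlimited only if it is a polynomial. For \emph{independent} samples, our problem belongs to the theory of identically distributed linear forms~\cite{Mar}. We assume neither Gaussianity nor independence, and we observe only one-time histograms.

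Section~\ref{sec:ex} shows the main idea in an example. Section~\ref{sec:proc} treats stationary processes. Section~\ref{sec:wave} passes to single waveforms and takes up generic signals, chaotic signals and the recovery of aliased power. Open questions and a conclusion follow. Two appendices contain the longer proofs.

\section{Example}\label{sec:ex}

Let $U(t)$ be a stationary process with finite sixth moment whose spectrum lies inside $(-\pi,\pi)$, so that it is properly sampled at the integers. Suppose that the sensor records $X=U^3$, and let $Y$ be the sinc reconstruction from the samples $X(n)$.

Reconstruction at a shift $s$ multiplies the Fourier component at $\theta\in(-\pi,\pi)$ by $e^{is\theta}$. It therefore preserves inner products with $U(0)$, and it sends $U(0)$ to $U(s)$. By H\"older's inequality,
\[
\E U^4=\E[U(0)X(0)]=\E[U(s)Y(s)]\le(\E U^4)^{1/4}\,(\E|Y(s)|^{4/3})^{3/4}.
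\]
Thus $\E|Y(s)|^{4/3}\ge\E|X|^{4/3}$, with equality only if $Y(s)=U(s)^3$. \emph{Whenever the reconstruction is wrong, its histogram changes.}

The reason is that $U$ and $U^3$ are as strongly correlated as any two variables with their distributions can be. Reconstruction keeps the correlation. If it also keeps both distributions, it must keep the functional relation between them. We now apply this reasoning when no bandlimited $U$ is given.

\section{Undetected Aliasing in Stationary Processes}\label{sec:proc}

Let $X_n=X_0\circ T^n$ be a real, strictly stationary sequence. For a real square-integrable random variable $f$, define the mean-square limit
\begin{equation}\label{eq:rec}
Y_f(t)=\lim_{L\to\infty}\sum_{|n|\le L}(f\circ T^n)\sinc(t-n),
\qquad \sinc t=\frac{\sin\pi t}{\pi t}.
\end{equation}
We call $f$ \emph{blind} if $Y_f(t)$ has the distribution of $f$ for every real $t$. These are exactly the cases in which the test reports nothing. The following standard facts are proved in Appendix~\ref{app:entire}.

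\begin{lemma}\label{lem:basic}
The limit exists, and $Y_f(t+1)=Y_f(t)\circ T$. Almost every path of a suitable version is entire and satisfies
\begin{equation}\label{eq:growth}
|Y_f(z)|\le C(1+|z|)\,e^{\pi|\operatorname{Im}z|}
\end{equation}
with a random constant $C$. A blind $f$ has no spectral line at $\pi$. If $f$ has no such line, then $\E[Y_f(t)Y_{f'}(t)]=\E[ff']$ for all $f'$ and $t$.
\end{lemma}

A \emph{response} is a strictly increasing function $g$, defined on an interval that contains $X_0$ almost surely, with $\E g(X_0)^2<\infty$. We identify $g$ with the random variable $g(X_0)$. The \emph{crossing rate} of the samples is
\[
\rho=\sup_c\ \Pr\{(X_0-c)(X_1-c)<0\}.
\]
We assume $\rho>0$, which excludes only the case $X_1=X_0$ almost surely.

Let $g_1,\dots,g_m$ be blind responses, and put
\[
G=(g_1,\dots,g_m),\qquad F=(Y_{g_1},\dots,Y_{g_m}),\qquad S=Y_{g_1}+\dots+Y_{g_m}.
\]

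\begin{lemma}\label{lem:joint}
For every real $t$, the vector $F(t)$ has the distribution of $G(X_0)$.
\end{lemma}

\begin{proof}
Hoeffding's identity (see~\cite{Leh}) states that
\[
\operatorname{Cov}(V,V')=\iint\bigl(\Pr\{V\le a,V'\le b\}-\Pr\{V\le a\}\Pr\{V'\le b\}\bigr)\,da\,db .
\]
The joint probability is at most the smaller of the two marginal probabilities. The pair $(g_i(X_0),g_j(X_0))$ attains this bound for all $a,b$. The pair $(Y_{g_i}(t),Y_{g_j}(t))$ has the same marginals by blindness and the same covariance by Lemma~\ref{lem:basic}. It therefore attains the bound almost everywhere, and by right continuity everywhere. So for any $a_1,\dots,a_m$ the events $\{Y_{g_i}(t)\le a_i\}$ are nested up to null sets. Their intersection has probability $\min_i\Pr\{g_i(X_0)\le a_i\}$, which is the distribution function of $G(X_0)$.
\end{proof}

Let $\Gamma\subset\R^m$ be the support of this distribution. It is totally ordered coordinatewise, so a point of $\Gamma$ is determined by the sum of its coordinates. By Lemma~\ref{lem:joint} and continuity, almost every path $F$ stays in $\Gamma$ at all real times. Such a path must retrace its steps, and we now count how often.

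Fix $0<\rho'<\rho$. There are $a<b$ such that, with probability greater than $\rho'$, one of $g_1(X_0),g_1(X_1)$ is below $a$ and the other is above $b$. By the ergodic theorem, such crossings occur with frequency greater than $\rho'$ on a set of paths of positive probability. In the ergodic case this set has probability one, and we may also require that $F(\Z)$ be dense in $\Gamma$. Fix one such path.

Choose times with $Y_{g_1}(t_a)=a$ and $Y_{g_1}(t_b)=b$. Then $S(t_a)<S(t_b)$. Let $A$ be the uncountable set of points of $\Gamma$ whose coordinate sums lie strictly between these values. At a crossing, one of $F(n),F(n+1)$ lies below $F(t_a)$ and the other lies above $F(t_b)$. By the intermediate value theorem for $S$, the path visits \emph{every} point of $A$ during $(n,n+1)$.

\begin{lemma}\label{lem:zeros}
If a polynomial $Q$ of degree at most $k$ vanishes at $q>k/\rho'$ points of $A$, then $Q(F)\equiv0$ on the chosen path.
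\end{lemma}

\begin{proof}
Suppose not, and let $N(R)$ count the zeros of $Q(F(z))$ in $|z|\le R$. We have just seen that $N(R)\ge2q\rho'R$ for large $R$. Jensen's formula and \eqref{eq:growth} give
\[
\int_1^R\frac{N(u)}{u}\,du\le\frac1{2\pi}\int_0^{2\pi}k\pi R|\sin\alpha|\,d\alpha+O(\log R)=2kR+O(\log R).
\]
Hence $q\rho'\le k$, a contradiction.
\end{proof}

Suppose now that $m>1/\rho$, and take $\rho'>1/m$. Some nonzero affine function $Q$ vanishes at $m$ points of $A$, so $Q(F)\equiv0$. In the ergodic case $Q$ then vanishes on $\Gamma$, and the $g_i$ are linearly dependent modulo constants.

Suppose instead that $X_0$ lies in a compact interval $J$ on which the $g_i$ are real analytic. Then $A\subset G(J)$, so $Q\circ G$ has uncountably many zeros in $J$ and vanishes identically. We have proved the following.

\begin{theorem}\label{th:dim}
If $(X_n)$ is ergodic, its blind responses span a space of dimension at most $1/\rho$ modulo constants. If $(X_n)$ takes values in a compact interval, the same bound holds without ergodicity for the blind responses that are real analytic on that interval.
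\end{theorem}

Applied to polynomials of high degree, Lemma~\ref{lem:zeros} shows that $\Gamma$ lies on an algebraic curve. This leads to our main result, whose proof is completed in Appendix~\ref{app:entire}.

\begin{theorem}\label{th:main}
Let $(X_n)$ be ergodic and have a blind response. Then there are a blind response $w$ and an integer $d\ge1$ such that
\begin{enumerate}
\item the spectrum of $w(X_n)$ lies in $[-\pi/d,\pi/d]$;
\item every blind response is a polynomial in $w$ of degree at most $d$.
\end{enumerate}
In particular, unless some response has its spectrum in $[-\pi/2,\pi/2]$, there is at most one blind response up to gain and offset.
\end{theorem}

The last condition is mild. A sequence with a gap in its spectrum is predictable from its past, and responses are invertible. So there is at most one blind response whenever $X_0$ is not a function of $X_{-1},X_{-2},\dots$.

\medskip\noindent\textbf{Example:}
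The single exception can occur. Let $(X_n)$ be Gaussian, with a spectral measure that has no atoms and is not confined to $[-\pi/2,\pi/2]$. The reconstruction is Gaussian with the right mean and variance, so affine responses are blind. Any response has a positive first Hermite coefficient, so its spectral measure dominates a positive multiple of that of $(X_n)$. By Theorem~\ref{th:main}, \emph{every} nonaffine response is detected.

\medskip\noindent\textbf{Example:}
The dimension bound is sharp. Let $X_n=\cos(\alpha n+\Theta)$, with $\Theta$ uniform and $\alpha/\pi\in(0,1)$ irrational. Then $\rho=\alpha/\pi$. Increasing polynomials of degree at most $\lfloor1/\rho\rfloor$ in $\cos(\alpha t+\Theta)$ are properly sampled, hence blind. They span $\lfloor1/\rho\rfloor$ dimensions modulo constants.

\section{Undetected Aliasing in Single Waveforms}\label{sec:wave}

The exact meaning of ``persistent'' was left open in~\cite{VSW}. We use the familiar construction of a process from time averages. Let $x:\R\to\R^q$ be bounded and uniformly continuous. Its translates $T_tx=x(\cdot+t)$ have compact closure for locally uniform convergence. We call $x$ \emph{persistent} if the measures $L^{-1}\int_0^L\delta_{T_tx}\,dt$ converge weakly to a measure $\mu$ that is not carried by the constant functions. We call $x$ \emph{ergodic} if $\mu$ is. Write $X(t)$ for the stationary process with law $\mu$. This process is computed from the waveform, and no randomness of the source is assumed.

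A sampling interval $\Delta$ is \emph{resonant} if $\lambda\Delta\in\pi\Z$ for some eigenfrequency $\lambda\ne0$ of $T_t$ on $L^2(\mu)$. This space is separable, so there are only countably many resonant intervals. For a periodic signal they are the intervals commensurate with the period. For a mixing signal there are none.

We first ask whether the source has sampling stationarity. Let $\Delta$ be nonresonant, fix any shift $s$, and let $\mu'$ be a limit point of $N^{-1}\sum_{n=0}^{N-1}\delta_{T_{s+n\Delta}x}$. Then $\mu'$ is $T_\Delta$-invariant, and the average of $T_u\mu'$ over $0\le u\le\Delta$ is $\mu$. For continuous $\phi$, the function $a(t)=\int\phi\circ T_t\,d\mu'$ is therefore continuous and $\Delta$-periodic, with mean $\int\phi\,d\mu$.

The modulus of its Fourier coefficient at $\lambda=2\pi k/\Delta\ne0$ is unchanged when $\mu'$ is replaced by $T_u\mu'$. Averaging over $u$ bounds this modulus by
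\[
\int\Bigl|\frac1L\int_0^Le^{-i\lambda t}\,\phi\circ T_t\,dt\Bigr|\,d\mu,\qquad L=\Delta,2\Delta,\dots
\]
This tends to zero by the mean ergodic theorem. So $a$ is constant and $\mu'=\mu$. The argument is a version of the usual one for time-$\Delta$ maps of ergodic flows (compare~\cite{PS}), and it gives:

\begin{theorem}\label{th:ss}
For a persistent signal and any nonresonant $\Delta$, the samples at every shift of the comb have the joint statistics of $(X(n\Delta))$. Thus sampling stationarity fails for at most countably many intervals.
\end{theorem}

Conjecture~2 of~\cite{VSW} asserts sampling stationarity for almost every $\Delta$, for any signal with a well-defined nonzero power spectrum. Without uniform continuity this fails completely.

\begin{proposition}
There is a bounded $C^\infty$ signal with the power spectrum of $\cos t$ that lacks sampling stationarity for every $\Delta>0$.
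\end{proposition}

\begin{proof}
We use a set of Besicovitch type. A suitable affine image $K\subset\R^2$ of the four-corner Cantor set projects onto $[1,2]$ in the first coordinate, while almost all of its linear projections are null~\cite[Ch.~18]{Mat}. Hence we can choose $a>0$ so that all the compact sets
\[
E_{j,n}=\{2^jnu+av:(u,v)\in K\},\qquad j,n\in\Z,\quad 2^j|n|>|j|,
\]
are null. A bounded interval meets only finitely many of them, so their union $E$ is closed and null. Take a smooth $\chi:\R\to[0,1]$ that equals $1$ on $E$ and vanishes outside a set of finite measure. Then $x=(1-\chi)\cos t+2\chi$ has the autocorrelation of $\cos t$.

Write $\Delta=2^ju$ with $(u,v)\in K$. At the shift $av$, all but finitely many samples equal $2$. At almost every shift, Fubini's theorem shows that $\chi$ vanishes at all but finitely many sample times, so the histogram lies in $[-1,1]$.
\end{proof}

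We next turn to the reconstruction of a scalar persistent signal at a nonresonant interval. The output of a finite sinc filter is a continuous function of $T_{n\Delta}x$. Let the record length and then the filter length tend to infinity. By Theorem~\ref{th:ss}, the histogram at shift $s\Delta$ tends to the distribution of $Y(s)=Y_{X(0)}(s)$, defined by \eqref{eq:rec} with $T=T_\Delta$. If the signal is properly sampled, then $Y(s)=X(s\Delta)$ and there is no false alarm.

Nonresonance also implies that $T_\Delta$-invariant functions are invariant under all $T_t$. Hence $\rho>0$, and the samples are ergodic if $x$ is. \emph{Theorems~\ref{th:dim} and~\ref{th:main} therefore apply to the waveforms $g(x(t))$, for continuous responses $g$, at every nonresonant interval.}

\subsection{Generic Signals}

So far the sampling interval has been fixed. Could a typical signal still escape at a few intervals of its own? To answer this, let $x$ be vector valued, for instance a bounded trajectory of a differential equation, and let a sensor record $h(x(t))$. The observable $h$ need not be monotone in any sense.

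A universally measurable subset of a separable Banach space is \emph{Haar null} if some Borel probability measure vanishes on all of its translates~\cite{Chr}. We use the same name for its subsets. This is the usual substitute for probability zero in infinite dimensions.

\begin{theorem}\label{th:gen}
Let $x$ be a Lipschitz, ergodic, persistent signal with values in a closed ball $K\subset\R^q$, and let $1\le k<\infty$. For every $h\in C^k(K)$ outside a set that is both meagre and Haar null, the reconstruction of $h(x(t))$ lacks sampling stationarity at every interval that is nonresonant for $x$.
\end{theorem}

The proof is in Appendix~\ref{app:gen}. It shows that blindness imposes at least three independent conditions on $h$, while varying $\Delta$ can absorb at most two. Together, Theorems~\ref{th:ss} and~\ref{th:gen} give a precise form of the central claim of~\cite{VSW}.

\subsection{A Closer Look at the Chaotic Case}

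A generic statement says nothing about a particular signal. For chaotic signals we can argue directly.

Let $\sigma$ be the shift on $\{0,1\}^{\Z}$. Let $\mathbf0$ be the zero sequence, and let $\beta$ have a single $1$, at position $0$. We say that a scalar persistent signal \emph{contains a horseshoe} if there are functions $y_\xi$ in the support of $\mu$ and times $r(\xi)>0$, indexed by $\xi\in\{0,1\}^{\Z}$, with these properties:
\begin{enumerate}
\item $y_\xi(t+r(\xi))=y_{\sigma\xi}(t)$.
\item For some $C$ and $0<\eta<1$, if $\xi_i=\xi'_i$ for $|i|<n$, then
\[
|r(\xi)-r(\xi')|+\sup_{0\le t\le\max r}|y_\xi(t)-y_{\xi'}(t)|\le C\eta^n.
\]
\item $y_\beta$ does not have period $p=r(\mathbf0)$.
\end{enumerate}
The first two properties hold for any H\"older observable of a smooth flow with a Smale horseshoe in the support of its invariant measure. The third asks that the observable notice one homoclinic excursion.

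\begin{theorem}\label{th:horse}
Suppose that a H\"older continuous persistent signal contains a horseshoe. There is a set of sampling rates, with no finite accumulation point, such that the following holds. If $\Delta$ is nonresonant and $1/\Delta$ is outside this set, then the histogram of the reconstruction has unbounded support at every noninteger shift $s$.
\end{theorem}

Since the samples are bounded, the test then succeeds at each such shift. The idea is to time a train of excursions so that they add coherently at the Nyquist frequency $\omega=\pi/\Delta$.

\begin{proof}
\emph{One excursion.} Define $t_n(\xi)$ by $t_0=0$ and $t_{n+1}-t_n=r(\sigma^n\xi)$. The function $D(t)=y_\beta(t)-y_\beta(t-p)$ is nonzero by property~3. It decays exponentially by properties~1 and~2 and H\"older continuity. Its Fourier transform is thus analytic in a strip about $\R$ and not identically zero. We exclude the rates for which $\widehat D(\omega)=0$ or $\omega p\in\pi\Z$.

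Put
\[
H(\xi)=\int_0^{r(\xi)}y_\xi(t)e^{-i\omega t}\,dt-c\,(1-e^{-i\omega r(\xi)}),
\]
with $c$ chosen so that $H(\mathbf0)=0$. Then $H$ obeys the same type of estimate as $r$, and for $a<b$,
\begin{equation}\label{eq:twist}
\int_{t_a}^{t_b}y_\xi(t)e^{-i\omega t}\,dt
=\sum_{a\le n<b}e^{-i\omega t_n}H(\sigma^n\xi)+c\,(e^{-i\omega t_a}-e^{-i\omega t_b}).
\end{equation}
The series
\[
\kappa=\sum_{n\in\Z}e^{-i\omega t_n(\beta)}H(\sigma^n\beta),\qquad
\tau=\sum_{n\in\Z}\bigl(r(\sigma^n\beta)-p\bigr)
\]
converge geometrically. Apply \eqref{eq:twist} to both terms of $D$, using $t_n(\beta)-p-t_{n-1}(\beta)\to0$ as $|n|\to\infty$. The boundary terms cancel, leaving $\widehat D(\omega)=(1-e^{-i\omega p})\kappa$. Hence $\kappa\ne0$.

\emph{A train of excursions.} Since $e^{i\omega p}\ne\pm1$, there is an integer $M$ such that every point of the unit circle is within angle $\pi/3$ of some $e^{-i\omega kp}$ with $0\le k\le M$. Consider sequences $\xi$ with ones exactly at $0=n_0<n_1<\cdots$, where all gaps lie in $[L,L+M]$. In this step, $o(1)$ refers to $L\to\infty$ and is uniform in $j$ and in the gaps.

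Assign each integer $n$ to the nearest $n_j$, breaking ties to the right, and call the resulting blocks $B_j$. For $n\in B_j$, the sequences $\sigma^n\xi$ and $\sigma^{n-n_j}\beta$ agree on $|i|<L/2$. So their values of $r$ and $H$ differ by $O(\eta^{L/2})$. Summing over $O(L)$ indices gives
\begin{align}
t_{n_{j+1}}-t_{n_j}&=(n_{j+1}-n_j)p+\tau+o(1)&&(j\ge0),\label{eq:gap}\\
\sum_{n\in B_j}e^{-i\omega t_n}H(\sigma^n\xi)&=e^{-i\omega t_{n_j}}(\kappa+o(1))&&(j\ge1).\label{eq:block}
\end{align}
Once $n_0,\dots,n_j$ are chosen, all later choices together change $t_{n_j}$ by $O(\eta^L)$. By \eqref{eq:gap}, we can therefore choose the gaps one at a time so that each $e^{-i\omega t_{n_j}}$ is within angle $\pi/3+o(1)$ of $1$. Errors do not accumulate, because each choice corrects the current phase.

Fix $L$ so large that each sum \eqref{eq:block}, divided by $\kappa$, has real part at least $1/4$. Let $I(t)=\int_0^ty_\xi(u)e^{-i\omega u}\,du$. By \eqref{eq:twist}, for some $\gamma>0$,
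\begin{equation}\label{eq:drift}
\operatorname{Re}\bigl(I(t)/\kappa\bigr)\ge\gamma t-C\quad(t\ge0),\qquad |I(t)|\le C\quad(t\le0).
\end{equation}
The second bound holds because $H(\sigma^n\xi)=O(\eta^{|n|})$ for $n<0$.

\emph{Unboundedness.} Rescale time so that $\Delta=1$ and $\omega=\pi$. Suppose that $Y(s)$ is essentially bounded for some $s\notin\Z$. Then almost every path of $Y$ is bounded on $\Z\cup(\Z+s)$ by a fixed constant.

We use a theorem of Duffin and Schaeffer~\cite{DS}. If an entire function of exponential type $b<2\pi$ is bounded by $1$ on a separated real sequence $\lambda_n=n/2+O(1)$, then it is bounded by $Ce^{b|\operatorname{Im}z|}$, where $C$ depends only on $b$ and the sequence. Thus $|Y(z)|\le Ce^{\pi|\operatorname{Im}z|}$ with nonrandom $C$.

The integrals of $\pi Y(z)/(z\sin\pi z)$ over the circles $|z|=N+\frac12$ are now uniformly bounded, and so is the residue $Y'(0)$. Summing the other residues shows that, for $\mu$-almost every $y$,
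\[
\Bigl|\sum_{0<|n|\le N}\frac{(-1)^ny(n)}{n}\Bigr|\le C\qquad\text{for all }N.
\]
This is a closed condition, so it holds on the support of $\mu$. Apply it to $y_\xi(\cdot+u)$, multiply by $e^{-i\pi u}$, and integrate over $0\le u\le1$. It follows that
\[
\sum_{0<|n|\le N}\frac{I(n+1)-I(n)}{n}
\]
is bounded in $N$. Sum by parts and use \eqref{eq:drift}. The terms with $n<0$ have a bounded sum. Those with $n>0$, divided by $\kappa$, have a sum with real part at least $\gamma\log N-C$. This is a contradiction.
\end{proof}

\noindent\textbf{Example:}
Consider the Lorenz equations with the parameters used in~\cite{VSW},
\[
\dot u_1=10(u_2-u_1),\qquad\dot u_2=u_1(28-u_3)-u_2,\qquad\dot u_3=u_1u_2-\tfrac83u_3 .
\]
They have a singular-hyperbolic attractor $\Lambda$~\cite{Tuc}. Almost every orbit in its basin equidistributes for an ergodic measure with support $\Lambda$~\cite[Theorems B and C]{APPV}, and this measure is mixing~\cite{AM}. The signal $u_1(t)$ of such an orbit, held constant for $t<0$, is therefore persistent and has no resonant intervals.

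The attractor is a nontrivial homoclinic class~\cite{AP}. The Smale--Birkhoff theorem gives a horseshoe near a transverse homoclinic orbit, and this horseshoe lies in $\Lambda$ because $\Lambda$ is isolated. It remains to check property~3. Along the orbit coded by $\beta$, the function $u_1$ is analytic. It is not identically zero, since otherwise the orbit would tend to the origin. The first two equations then determine $u_2$ and $u_3$ from $u_1$. If $u_1$ were periodic, the orbit would be periodic too, and it is not.

\emph{So for almost every orbit in the basin of the Lorenz attractor, the test detects aliasing in $u_1$ at every sampling rate outside a discrete set, and in particular for all sufficiently large $\Delta$.}

\subsection{Recovery of the Aliased Power}

It was asked in~\cite{VSW} how the change in the histogram depends on the power outside the Nyquist band. In the setting of Section~\ref{sec:ex} there is a two-sided answer.

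Let $U$ be stationary and square integrable, with spectrum inside $(-\pi,\pi)$. Let $X=g(U)$, where $g$ is $C^1$ and $0<a\le g'\le b$. Suppose that $X$ has no spectral lines at odd multiples of $\pi$, and let $P_{\rm out}$ be its power outside $[-\pi,\pi]$. Take $\Delta=1$, and choose $\Phi$ with $\Phi'=g^{-1}$. By Taylor's theorem,
\[
\Phi(Y(s))-\Phi(X(s))-U(s)\bigl(Y(s)-X(s)\bigr)
\]
lies between $(Y(s)-X(s))^2/(2b)$ and $(Y(s)-X(s))^2/(2a)$. Its last term has mean zero by Lemma~\ref{lem:basic} and stationarity. Moreover, $\int_0^1\E(Y(s)-X(s))^2\,ds=2P_{\rm out}$, because a frequency that is folded by $2\pi k\ne0$ contributes the factor $\int_0^1|e^{2\pi iks}-1|^2\,ds=2$. Therefore
\[
\frac{P_{\rm out}}{b}\le\int_0^1\E\,\Phi(Y(s))\,ds-\E\,\Phi(X(0))\le\frac{P_{\rm out}}{a}.
\]
When the response is known, the reconstructed histograms thus determine the aliased power to within the factor $b/a$.

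\section{Questions for Further Work}

Our results concern limiting histograms and leave several questions open.
\begin{itemize}
\item How long a record and filter are needed to see the change?
\item Is the Lorenz signal blind at any of the exceptional rates? We have not located these rates, so we cannot certify the particular interval used in~\cite{VSW}.
\item Does the R\"ossler example of~\cite{VSW} satisfy the hypotheses of Theorem~\ref{th:horse}?
\item Can the aliased power be assigned to individual frequency bands?
\end{itemize}

\section{Conclusion}

The histogram test of Vixie, Sigeti and Wolinsky gives no false alarms for persistent signals outside a countable set of sampling intervals. Its failures to detect are strongly constrained. Two increasing distortions of an ergodic signal can both escape only if both are polynomials in a common bandlimited process. Generic observables of an ergodic signal escape at no nonresonant interval, and signals containing a horseshoe escape at most at resonances and at a discrete set of further rates.

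\appendix

\section{Reconstructions as Entire Functions}\label{app:entire}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Write $f\circ T^n=\int_{(-\pi,\pi]}e^{in\theta}\,dZ_f(\theta)$. The numbers $\sinc(t-n)$ are the Fourier coefficients of $e^{it\theta}$ on $(-\pi,\pi)$. By the Dirichlet--Jordan theorem the partial sums converge boundedly, so
\[
Y_f(t)=\int_{(-\pi,\pi)}e^{it\theta}\,dZ_f(\theta)+\cos(\pi t)\,Z_f(\{\pi\}).
\]
This gives the shift relation, and the inner product formula when $Z_f(\{\pi\})=0$. It also gives $\E Y_f(\frac12)^2=\E f^2-\E|Z_f(\{\pi\})|^2$, so a blind $f$ has no line at $\pi$.

Expanding in $t$, we have $Y_f(t)=\sum a_kt^k/k!$ with $\E a_k^2\le\pi^{2k}\E f^2$. Almost surely $\sum a_k^2\pi^{-2k}(k+1)^{-2}<\infty$, so the series is entire of exponential type at most $\pi$. Since $\E\int Y_f(t)^2(1+t^2)^{-1}dt<\infty$, the function $(Y_f(z)-Y_f(0))/z$ is almost surely square integrable on $\R$. The Paley--Wiener theorem now gives \eqref{eq:growth}.
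\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:dim}, finitely many blind responses $g_1,\dots,g_m$ span all the others modulo constants. We keep the notation and the chosen path of Section~\ref{sec:proc}. In particular, $F(\R)$ is dense in $\Gamma$.

\emph{An algebraic curve.} We use the auxiliary polynomial device of transcendence theory. Polynomials of degree at most $k$ in the first and $i$th coordinates, $i\ne1$, form a space of dimension $(k+1)(k+2)/2$. For large $k$, a nonzero one vanishes at more than $k/\rho'$ points of $A$. By Lemma~\ref{lem:zeros}, each $Y_{g_i}$ is algebraic over $\C(Y_{g_1})$. Entire functions form an integral domain, so the Zariski closure $\mathcal C$ of $F(\C)$ is an irreducible curve. It contains $\Gamma$.

Let $P:\widetilde{\mathcal C}\to\mathcal C$ be its normalization. This map is proper and is injective off a finite set. Every nonconstant holomorphic map $\C\to\mathcal C$ lifts uniquely through it, so we can write $F=P\circ W$. The surface $\widetilde{\mathcal C}$ is a compact Riemann surface with a nonempty finite set removed. It receives a nonconstant map from $\C$, so by uniformization and Liouville's theorem it is $\C$ or $\C\setminus\{0\}$.

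In the second case $P$ consists of Laurent polynomials, and properness gives $|W|\le C(1+|F|)$. Then $W$ has exponential type and no zeros. Hence $W=e^{\alpha z+\alpha'}$ with $\alpha\ne0$, which is locally injective. But $S$ crosses a fixed interval infinitely often, so it has a local extremum on $\R$. In every neighborhood of this extremum, infinitely many values of $S$ are taken twice. Equal values of $S$ give equal values of $F$ and, with finitely many exceptions, equal values of $W$. This contradiction shows that $\widetilde{\mathcal C}=\C$. The components $P_1,\dots,P_m$ are therefore polynomials. Let $d$ be their largest degree.

\emph{The response $w$.} Complex conjugation preserves $\mathcal C$ and lifts to an antiholomorphic involution of $\C$, which is a reflection in a line. Choose the coordinate so that this line is $\R$. Then the $P_i$ are real, and $W$ is real on $\R$ by uniqueness of the lift.

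Let $J$ be the closure of the interval $W(\R)$. By properness, $P(J)=\Gamma$. The polynomial $\Pi=P_1+\dots+P_m$ is injective on $J$ off a finite set, so it is strictly monotone there. After a change of sign of the coordinate, it is increasing. Define
\[
w=(\Pi|_J)^{-1}\circ(g_1+\dots+g_m).
\]
This is strictly increasing on an interval that contains $X_0$ almost surely, and $G(X_0)=P(w(X_0))$ almost surely. Since $|w|^d\le C(1+|G|)$ almost surely, $w$ is a response. This proves assertion~2.

\emph{The spectrum of $w$.} If $d=1$, then $w$ is an affine function of $g_1$, and we are done. Let $d\ge2$. Almost every path $F$ is nonconstant and maps $\R$ into $\Gamma$. It therefore maps $\C$ into $\mathcal C$ and has an entire lift $W$. On $\R$ we have $W=(\Pi|_J)^{-1}\circ S$, first off a discrete set and then everywhere by continuity. Thus $W(n)=w(X_n)$, and by Lemma~\ref{lem:joint} each $W(t)$ has the distribution of $w(X_0)$.

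From $|W|^d\le C(1+|F|)$ and \eqref{eq:growth} we get
\[
|W(z)|\le C(1+|z|)\,e^{\pi|\operatorname{Im}z|/d}.
\]
By the Paley--Wiener--Schwartz theorem, the Fourier transform of $W$ is supported in $[-\pi/d,\pi/d]$. Let $\varphi$ be any Schwartz function whose transform equals $1$ near this interval and is supported in $(-\pi,\pi)$. Poisson summation gives
\[
W(t)=\sum_nw(X_n)\varphi(t-n)=\int\widehat\varphi(\theta)e^{it\theta}\,dZ_w(\theta).
\]
At $t=0$ this shows that the spectral measure of $w(X_n)$ is carried by $\{\widehat\varphi=1\}$. As $\varphi$ is arbitrary, assertion~1 follows. The same formula then reads $W=Y_w$, so $w$ is blind.
\end{proof}

\section{Detection at All Nonresonant Intervals}\label{app:gen}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
All sampling intervals below are nonresonant. We write $h$ also for the random variable $h(X(0))$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. The observables that are almost surely constant form a proper closed subspace. It is meagre and Haar null, and we discard it.

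Let $R_{\Delta,s}f=Y_f(s)$, formed with $T=T_\Delta$. In the spectral representation of the flow, $R_{\Delta,s}$ is multiplication by $\exp(is[\lambda\Delta])$, where the bracket denotes reduction modulo $2\pi$ into $(-\pi,\pi)$. The discontinuities carry no spectral mass. So $R_{\Delta,s}$ is an isometry, and by dominated convergence it is strongly continuous in $\Delta$.

\emph{Dependence on the interval.} Since $x$ is Lipschitz, the spectral measure $\nu_h$ of $h(X(t))$ has a finite second moment. Let $N(u)\le u/\pi$ count the odd multiples of $\pi$ in $[0,u]$, and put
\[
v_h(\Delta)=\int\bigl(2|\lambda|\Delta+4N(|\lambda|\Delta)\bigr)\,d\nu_h(\lambda).
\]
This function is finite and nondecreasing. For $0\le s\le1$, the multipliers for $\Delta$ and $\Delta'$ differ by at most $2$. They differ by at most $|\lambda||\Delta-\Delta'|$ if no odd multiple of $\pi$ lies between $\lambda\Delta$ and $\lambda\Delta'$. Hence
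\begin{equation}\label{eq:holder}
\|R_{\Delta,s}h-R_{\Delta',s}h\|^2\le|v_h(\Delta)-v_h(\Delta')|.
\end{equation}

\emph{Three independent conditions.} Let a nonconstant $h_0$ be blind at $\Delta_0$. By ergodicity and continuity of paths, the support of its distribution is a nondegenerate compact interval $J$. Choose nonzero smooth functions $\psi_1,\psi_2,\psi_3$ with disjoint supports in the interior of $J$, and let $\phi_j'=\psi_j$. Put
\[
\Psi_j(h,\Delta)=\E\,\phi_j(h)-\int_0^1\E\,\phi_j(R_{\Delta,s}h)\,ds .
\]
The continuous map $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ vanishes whenever $h$ is blind at $\Delta$. Let $V\subset C^k(K)$ be the span of the three functions $\psi_l\circ h_0$. The derivative of $\Psi$ along $V$ is the matrix
\[
M_{jl}(h,\Delta)=\E[\psi_j(h)\psi_l(h_0)]-\int_0^1\E\bigl[\psi_j(R_{\Delta,s}h)\,R_{\Delta,s}\psi_l(h_0)\bigr]\,ds,
\]
which is continuous in $(h,\Delta)$.

For $c\in\R^3$, let $\psi=\sum c_j\psi_j$. Both $\psi(R_{\Delta_0,s}h_0)$ and $R_{\Delta_0,s}\psi(h_0)$ have the norm of $\psi(h_0)$, the first by blindness and the second by isometry. Thus
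\[
c^{\mathsf T}M(h_0,\Delta_0)\,c=\frac12\int_0^1\bigl\|\psi(R_{\Delta_0,s}h_0)-R_{\Delta_0,s}\psi(h_0)\bigr\|^2\,ds .
\]
Suppose that this vanishes. By continuity and the shift relation, almost surely $\psi(Y_{h_0}(t))=Y_{\psi(h_0)}(t)$ for all real $t$. The samples come arbitrarily close to the ends of $J$, so the left side vanishes on an interval of times. The right side is entire, so it vanishes identically. Then $\psi(h_0)=0$ and $c=0$.

Consequently there are $\gamma>0$, a ball $\mathcal U$ about $h_0$, and a bounded relative neighborhood $\mathcal D$ of $\Delta_0$, such that $c^{\mathsf T}Mc\ge\gamma|c|^2$ on $\mathcal U\times\mathcal D$.

\emph{The exceptional set.} Let $\mathcal N$ be the set of $h\in\mathcal U$ with $\Psi(h,\Delta)=0$ for some $\Delta\in\mathcal D$. Fix a coset $h_1+V$, and let $v$ be the sum of $v_{h_1}$ and the three functions $v_{\psi_l\circ h_0}$. Suppose that $h$ and $h'=h+\sum c_l\,\psi_l\circ h_0$ lie in $\mathcal N\cap(h_1+V)$, with corresponding intervals $\Delta$ and $\Delta'$. Integrate $M(\cdot,\Delta)$ along the segment between them, and then use \eqref{eq:holder} and the Lipschitz bound on $\phi_j$. This gives
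\[
\gamma|c|\le|\Psi(h',\Delta)|=|\Psi(h',\Delta)-\Psi(h',\Delta')|\le C|v(\Delta)-v(\Delta')|^{1/2}.
\]
Since $v(\mathcal D)$ is bounded, $\mathcal N\cap(h_1+V)$ can be covered by $O(\varepsilon^{-2})$ sets of diameter $\varepsilon$. Its closure is therefore null and nowhere dense in the three-dimensional coset.

The set $\mathcal N$ is a projection of a Borel set, so it is universally measurable and has the Baire property. Normalized Lebesgue measure on a ball of $V$ shows that it is Haar null. The Kuratowski--Ulam theorem shows that it is meagre. By separability, countably many neighborhoods $\mathcal U\times\mathcal D$ cover all blind pairs with nonconstant observable. Both kinds of smallness are preserved by countable unions, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} V.~Ara\'ujo and I.~Melbourne. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. \emph{Ann. Henri Poincar\'e}, 17:2975--3004, 2016.

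\bibitem{APPV} V.~Ara\'ujo, M.~J. Pacifico, E.~R. Pujals, and M.~Viana. Singular-hyperbolic attractors are chaotic. \emph{Trans. Amer. Math. Soc.}, 361:2431--2485, 2009.

\bibitem{AP} A.~Arroyo and E.~R. Pujals. Dynamical properties of singular-hyperbolic attractors. \emph{Discrete Contin. Dyn. Syst.}, 19:67--87, 2007.

\bibitem{Chr} J.~P.~R. Christensen. On sets of Haar measure zero in abelian Polish groups. \emph{Israel J. Math.}, 13:255--260, 1972.

\bibitem{DS} R.~J. Duffin and A.~C. Schaeffer. Power series with bounded coefficients. \emph{Amer. J. Math.}, 67:141--154, 1945.

\bibitem{EN} I.~A. Eckley and G.~P. Nason. A test for the absence of aliasing or local white noise in locally stationary wavelet time series. \emph{Biometrika}, 105:833--848, 2018.

\bibitem{HM} M.~J. Hinich and H.~Messer. On the principal domain of the discrete bispectrum of a stationary signal. \emph{IEEE Trans. Signal Process.}, 43:2130--2134, 1995.

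\bibitem{HW} M.~J. Hinich and M.~A. Wolinsky. A test for aliasing using bispectral analysis. \emph{J. Amer. Statist. Assoc.}, 83:499--502, 1988.

\bibitem{LM} H.~J. Landau and W.~L. Miranker. The recovery of distorted band-limited signals. \emph{J. Math. Anal. Appl.}, 2:97--104, 1961.

\bibitem{Leh} E.~L. Lehmann. Some concepts of dependence. \emph{Ann. Math. Statist.}, 37:1137--1153, 1966.

\bibitem{Mar} J.~Marcinkiewicz. Sur une propri\'et\'e de la loi de Gauss. \emph{Math. Z.}, 44:612--618, 1939.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{PS} C.~Pugh and M.~Shub. Ergodic elements of ergodic actions. \emph{Compositio Math.}, 23:115--122, 1971.

\bibitem{Tuc} W.~Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.}, 2:53--117, 2002.

\bibitem{VSW} K.~R. Vixie, D.~E. Sigeti, and M.~Wolinsky. Detection of aliasing in persistent signals. arXiv:chao-dyn/9905021, 1999.

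\bibitem{VWS} K.~R. Vixie, M.~Wolinsky, and D.~E. Sigeti. The bispectral aliasing test: a clarification and some key examples. arXiv:chao-dyn/9906020, 1999.

\bibitem{WTT} G.~L. Wise, A.~P. Traganitis, and J.~B. Thomas. The effect of a memoryless nonlinearity on the spectrum of a random process. \emph{IEEE Trans. Inform. Theory}, 23:84--89, 1977.

\end{thebibliography}

\end{document}
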